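\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{question}[Theorem]{Question}
\newtheorem{claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{readingconvention}[Theorem]{Reading Convention}

\let\phi=\varphi
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPl}{\mathsf{KPl}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hull}{\mathcal{H}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\din}{\mathrel{\dot\in}}
\newcommand{\NF}{=_{\mathsf{NF}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bo}{\mathbf{o}}

\title{Bounding the Provably Total Set-Recursive Functions\\
of KPl by Case Distinctions}
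\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Aguilera--Fern\'andez--Joosten bound on the
provably total set-recursive-from-$\omega$ functions of $\KPl$, by means of an
infinitary system whose only rule is a case distinction.
\end{abstract}

\section{Introduction}

Ever since Gentzen's consistency proof \cite{gentzen}, ordinals have been used
to measure what a theory can prove to exist. Kreisel \cite{kreisel} bounded the
provably total recursive functions of Peano Arithmetic in this way. Cook and
Rathjen \cite{cookrathj} did the same for the provably total $\Sigma_1$ set
functions of Kripke-Platek set theory $\KP$, measuring growth by stages of the
relativized constructible hierarchy. Aguilera, Fern\'andez and Joosten
\cite{AFJ} then treated $\KPl$, the theory of a limit of admissible sets. Their
Main Theorem says that every provably total set-recursive-from-$\omega$
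function $f$ of $\KPl$ satisfies
\[\exists n\,\forall x\ f(x)\in L_{\psi_0(e_{n+3})}(x),\]
where $e_0=\Omega_\omega+1$, $e_{n+1}=\omega^{e_n}$, and both the ordinals
$\Omega_k$ and the collapsing function $\psi_0$ are relativized to $x$.

Their proof uses the ramified set theory of J\"ager \cite{jaeger} and the
operator-controlled derivations by which Buchholz \cite{buchholz92} simplified
Pohlers' method of local predicativity. This is the standard method for such
results; Arai \cite{arai} gives a concise account for $\KP$, and Jeon
\cite{jeon} has recently given a functorial one. It requires a sequent calculus
with lemmas on tautologies, inversion, persistence and boundedness, as well as
infinitary derivations, with ordinal estimates, of the laws of equality and of
the axioms of set theory. We are interested in the following.

\begin{question}
How much of this apparatus does the bound require?
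\end{question}

We prove the full theorem without any of the items just listed. Predicative
cut-elimination and collapsing remain, each with a short proof. Three changes
make this possible.

\emph{One rule.} In \S\ref{SectSystem} we assign to each sentence a set of
\emph{objections}, so that a sentence is true just when none of its objections
is. A set of assumptions is contradictory if it contains a sentence and an
objection to it, and the only way to reason is to distinguish cases. A case
distinction of maximal rank is removed by grafting refutations onto leaves,
without inversion.

\emph{No separate operator.} In the absence of inversion, a set of assumptions
never loses an ordinal parameter, so it can itself determine which ordinals may
be used. Moreover, Collection and the cuts of rank $\Omega_n$ now have the same
form. The Collapsing Theorem of \S\ref{SectCut} is one induction in which all
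inferences are treated by the same construction.

\emph{Set theory is verified in models.} In \S\ref{SectEmbedding} we embed only
a small first-order theory that records the defining clauses of the terms.
Equality and the axioms of $\KPl$ are checked in an arbitrary model of that
theory, with no ordinal estimates. Compactness then provides a bound
independent of $x$, and the theorem follows in \S\ref{SectMain}.

Several ideas are borrowed. The terms are a variant of those in
\cite{jaeger,cookrathj,AFJ}. Control by closure sets and the assignment
$\gamma+\omega^{\rho+\alpha}$ in the Collapsing Theorem are due to Buchholz
\cite{buchholz92}. Our form of Collection, and the two successive uses of the
induction hypothesis that remove it, follow \cite[\S1]{arai}. The Veblen bound
for predicative cuts and the search tree of Lemma \ref{logic} are classical
\cite{schutte}. Calculi built around case distinctions are familiar from
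Mints' cut-elimination approach to the $\varepsilon$-substitution method
\cite{MTB}, which Towsner \cite{towsner} has applied to $\mathsf{ID}_1$.

No result of \cite{AFJ} and no earlier ordinal analysis is assumed. In
particular, \S\ref{SectAdmissible} proves the inequality
$\psi_n(\alpha)<\Omega_n$, on which both proofs rest. That section is
independent of the proof theory and is the only one that uses ordinal
notations.

\section{Preliminaries on Set Theory}

The language of $\KPl$ is $\mathcal L'=\{\in,Ad\}$, and $a=b$ abbreviates
mutual inclusion. Let the \emph{common axioms} be the Leibniz Principle, Class
Induction (that is, $\in$-induction for all formulas), $\Delta_0$-Separation,
and
\begin{center}
\begin{tabular}{ll}
Pair: & $\exists z\,(a\in z\wedge b\in z)$,\\
Union: & $\exists z\,\forall y\in a\,\forall x\in y\,(x\in z)$,\\
Infinity: & $\exists x\,(x\neq\emptyset\wedge\forall y\in x\,\exists z\in x\,(y\in z))$.
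\end{tabular}
\end{center}
Adding $\Delta_0$-Collection, in the language $\{\in\}$, gives $\KP$, whose
transitive models are called \emph{admissible}. The theory $\KPl$ has the
common axioms in $\mathcal L'$ and the following ones:
\begin{center}
\begin{tabular}{ll}
Ad1: & if $Ad(x)$, then $x$ is transitive and $\omega\in x$,\\
Ad2: & if $Ad(x)$ and $Ad(y)$, then $x\in y$, $x=y$ or $y\in x$,\\
Ad3: & if $Ad(x)$, then Pair, Union, $\Delta_0$-Separation and
       $\Delta_0$-Collection hold in $x$,\\
Lim: & $\forall x\,\exists y\,(Ad(y)\wedge x\in y)$.
\end{tabular}
\end{center}
We write $F^z$ for the result of restricting the unbounded quantifiers of $F$
to $z$. The hierarchy $L_\alpha(X)$ starts from $L_0(X)=TC(\{X\})$, takes
definable subsets at successors, and takes unions at limits.

The hypothesis of the theorem is understood as in \cite[\S7]{AFJ}.

\begin{definition}\label{total}
A function $f$ is a \emph{provably total set-recursive-from-$\omega$ function
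of $\KPl$} if some $\Sigma$-formula $A_f(x,y)$ of the language $\{\in\}$
defines $f$ in every admissible set, and
\[\KPl\vdash Ad(b)\rightarrow\forall x\in b\,\exists!y\in b\ A_f(x,y)^b.\]
\end{definition}
\noindent
The parameter $\omega$ need not be displayed, as it has a $\Delta_0$
definition.

We use the following textbook facts \cite[Chapter I and \S V.3]{barwise}. The
theory $\KP$ proves that $\omega$ exists. For $\Sigma$-formulas $F$ it proves
reflection, $F\to\exists z\,F^z$, and persistence,
$F^z\wedge z\subseteq z'\to F^{z'}$. Admissible sets are closed under
$\Sigma$-recursion, and they contain the order type of every well-ordering that
they contain.

\section{The Collapsing Functions}\label{SectOrdinals}

Let $\phi\alpha\beta=\phi_\alpha(\beta)$ be the Veblen function:
$\phi_0(\beta)=\omega^\beta$, and for $\alpha>0$ the function $\phi_\alpha$
enumerates the common fixed points of the earlier ones. The values of $\phi_0$
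are the \emph{principal} ordinals. A nonzero ordinal closed under $\phi$ is
\emph{strongly critical}, and $\beta\mapsto\Gamma_\beta$ enumerates these. Any
other nonzero ordinal is obtained from two smaller ones by $+$ or $\phi$. See
\cite{pohlers,schutte}.

\begin{readingconvention}
We fix a set $X$ of rank $\theta$. Let $\Omega_0<\Omega_1<\cdots$ be the first
$\omega$ ordinals $\alpha$ for which $L_\alpha(X)$ is admissible, and let
$\Omega_\omega$ be their supremum.\footnote{Any larger strongly critical
ordinal, such as the next $X$-admissible one, may be taken as $\Omega_\omega$
without changing the proofs.} We put $\Omega_{-1}=\Gamma_\theta$.
\end{readingconvention}

The ordinals in $L_{\Omega_n}(X)$ are those below $\Omega_n$. By
$\Sigma$-recursion, each $\Omega_n$ with $n\geq0$ is strongly critical and
greater than $\Gamma_\theta$.

\begin{definition}
For $n<\omega$, let
$I_n=\{\xi:\xi\le\Omega_{n-1}\}\cup\{\Omega_m:m\le\omega\}$. By recursion on
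$\alpha$, let $B_n(\alpha)$ be the closure of $I_n$ under $+$, $\phi$ and all
$\psi_m{\restriction}\alpha$ with $m<\omega$, and let $\psi_n(\alpha)$ be the
least ordinal outside $B_n(\alpha)$.
\end{definition}

These are the sets and functions of \cite{AFJ}. There, the generators of
$B_0(\alpha)$ below $\Omega_0$ are $0$ and the $\Gamma_\beta$ with
$\beta\le\theta$, but these generate all $\xi\le\Gamma_\theta$ under $+$ and
$\phi$.

\begin{Lemma}\label{psi}
Both $B_n(\alpha)$ and $\psi_n(\alpha)$ are weakly increasing in $n$ and in
$\alpha$. The ordinal $\psi_n(\alpha)$ is strongly critical and greater than
$\Omega_{n-1}$, and $B_n(\alpha)\cap\Omega_n\subseteq\psi_n(\alpha)$.
\end{Lemma}
\begin{proof}
Monotonicity and the lower bound are clear. If $\psi_n(\alpha)$ were obtained
from smaller ordinals by $+$ or $\phi$, it would lie in $B_n(\alpha)$; so it is
strongly critical. We prove the inclusion by induction on the generation of
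$B_n(\alpha)$. Generators, $+$ and $\phi$ are covered by what we just showed.
If $\psi_m(\delta)\in B_n(\alpha)\cap\Omega_n$ with $\delta<\alpha$, then
$m\le n$, so $\psi_m(\delta)\le\psi_n(\alpha)$. Equality is impossible since
$\psi_n(\alpha)\notin B_n(\alpha)$.
\end{proof}

\begin{Lemma}\label{below}
For all $n<\omega$ and all $\alpha$, we have $\psi_n(\alpha)<\Omega_n$.
\end{Lemma}

If the $\Omega_n$ were uncountable cardinals above $\theta$, this would follow
by counting. The proof for admissible ordinals is given in
\S\ref{SectAdmissible}.

\section{The infinitary proof system}\label{SectSystem}

\subsection{Terms and formulas}

Let $\K$ be the first-order language, without identity, that has binary
relation symbols $\prec$, $\din$, $\approx$ and a unary relation symbol $O$.
They will mean ``has lower level than'', ``satisfies the definition of'',
``denotes the same set as'' and ``is the canonical name of some
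$L_{\Omega_n}(X)$''.

Formulas are built with the connective $\N(A_1,\dots,A_j)$ for $j\geq0$, read
``none of $A_1,\dots,A_j$'', and the quantifiers $\nexists x$ and
$\nexists x{\prec}y$, read ``there is no''. We put $\top=\N()$, $\neg A=\N(A)$,
$\exists=\neg\nexists$ and $\forall=\nexists\neg$, and define the other
connectives from $\N$. A formula is \emph{bounded} if all its quantifiers have
the form $\nexists x{\prec}y$. We abbreviate
\begin{align*}
x\in y\ &:\equiv\ \exists z{\prec}y\,(z\din y\wedge z\approx x),\\
E(x,y)\ &:\equiv\ \forall z{\prec}x\,(z\din x\to z\in y)\ \wedge\
                  \forall z{\prec}y\,(z\din y\to z\in x).
\end{align*}
An $\mathcal L'$-formula $F$ has a bounded translation $F^{\prec u}$ into $\K$.
To obtain it, write $F$ with unbounded quantifiers only, replace $Ad(x)$ by
$\exists z\,(O(z)\wedge z\approx x)$, bound every quantifier by ${\prec}\,u$,
and finally expand $\in$ as above.

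\begin{definition}[Terms]
The \emph{terms} $t$ and their \emph{levels} $|t|$ are generated as follows.
\begin{itemize}
\item For $a\in TC(\{X\})$, there is a term $\overline a$ of level
$\mathrm{rank}(a)$.
\item For $\theta<\alpha<\sup_{n<\omega}\Omega_n$, there is a term
$\ell_\alpha$ of level $\alpha$.
\item If $F(x,\vec y)$ is an $\mathcal L'$-formula, $u$ is a term with
$|u|>\theta$, and $\vec p$ are terms of level below $|u|$, then $[u,F,\vec p]$
is a term of level $|u|$.
\end{itemize}
\end{definition}

A \emph{sentence} results from a $\K$-formula by substituting terms for its free
variables. Terms are treated as constants: each counts as one symbol, and we
never look for occurrences inside it. We write $k(A)$ for the set of levels of
the terms occurring in $A$, and $k(\Gamma)=\bigcup_{A\in\Gamma}k(A)$.

Two kinds of atomic sentences have a \emph{definition}. The definition of
$s\approx t$ is $E(s,t)$. For $|s|<|u|$, the definition of $s\din[u,F,\vec p]$
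is $F^{\prec u}(s,\vec p)$. All other atomic sentences are \emph{basic}. The
\emph{true} basic atoms are
\[s\prec t\ \text{ for }|s|<|t|,\qquad O(\ell_{\Omega_n}),\qquad
\overline a\din\overline b\ \text{ for }a\in b,\qquad
s\din\ell_\alpha\ \text{ for }|s|<\alpha .\]

\begin{definition}[Objections]
The set $\C(A)$ of \emph{objections} to a sentence $A$ is given by the
following table.
\begin{center}
\begin{tabular}{l|l}
$A$ & $\C(A)$\\ \hline
$\N(A_1,\dots,A_j)$ & $\{A_1,\dots,A_j\}$\\
$\nexists x\,B(x)$ & $\{B(s):s\text{ a term}\}$\\
$\nexists x{\prec}t\,B(x)$ & $\{B(s):|s|<|t|\}$\\
an atom with definition $D$ & $\{\neg D\}$\\
a true basic atom & $\emptyset$\\
a false basic atom & $\{\top\}$
\end{tabular}
\end{center}
\end{definition}

\subsection{The rank of a sentence}

A sentence $A$ is \emph{$n$-critical} if it is
$\nexists y{\prec}\ell_{\Omega_n}B(y)$ with $B$ bounded and
$k(B)\subseteq\Omega_n$. For $\theta<\xi<\Omega_n$, its \emph{truncation}
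$A^{(\xi)}$ is $\nexists y{\prec}\ell_\xi\,B(y)$.

\begin{definition}[Rank]
An $n$-critical sentence has rank $\Omega_n$. A sentence $A$ that is not
bounded has rank $\Omega_\omega+\mathrm{length}(A)$. For the remaining
sentences,
\begin{equation}\label{rankeq}
\rk(A)=\omega^{\lambda+2}+\omega\cdot j+\mathrm{length}(A),
\qquad\text{where }\lambda=\max(k(A)\cup\{0\}).
\end{equation}
Here $j=2$ if a term of level $\lambda$ is an argument of $\approx$ in $A$.
Failing that, $j=1$ if such a term is an argument in some other atomic
subformula, and $j=0$ otherwise. Quantifier bounds do not count as arguments.
\end{definition}

Thus the sentences of rank $\Omega_n$ are exactly the $n$-critical ones. Also,
if $\eta$ is strongly critical and $A$ is bounded, then $\rk(A)<\eta$ if and
only if $k(A)\subseteq\eta$.

\begin{Lemma}\label{rank}
If $B\in\C(A)$, then $\rk(B)<\rk(A)$.
\end{Lemma}
\begin{proof}
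This is clear if $A$ is critical or not bounded. Otherwise it suffices to show
that the expression \eqref{rankeq} decreases, since for critical $B$ it exceeds
$\rk(B)$. The ordinal $\lambda$ does not increase, so suppose it is unchanged.
If $A$ is not atomic, then $B$ is shorter, and $j$ does not increase because a
newly substituted term has level below $\lambda$. If $A$ is atomic, then $j$
decreases. Indeed, $s$ and $t$ are not arguments of $\approx$ in $E(s,t)$; the
only term of level $|u|$ in $F^{\prec u}(s,\vec p)$ is the quantifier bound
$u$; and $\top$ contains no terms.
\end{proof}

By recursion on rank, call a sentence \emph{true} if none of its objections is
true. The true atoms make the set of terms into a $\K$-structure
$\mathcal N_X$, and truth as just defined is ordinary truth in $\mathcal N_X$.
In this structure, each defined atom is equivalent to its definition.

\subsection{Refutations}

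\begin{definition}[Splits]
A \emph{split} $S$ is a set of sentences, its \emph{cases}, given together with
a rank $\rk(S)$ and a set of parameters $k(S)$. There are two kinds.
\begin{enumerate}
\item The \emph{split on a sentence $A$} is $S(A)=\{A\}\cup\C(A)$. It has rank
$\rk(A)$ and parameters $k(A)$.
\item Let $n<\omega$, let $s$ be a term, and let $B(x,y)$ be bounded with
$k(B)\cup\{|s|\}\subseteq\Omega_n$. The \emph{collection split}
\[\{\nexists y{\prec}\ell_{\Omega_n}B(r,y):|r|<|s|\}\ \cup\
\{\nexists x{\prec}s\,\nexists y{\prec}t\,B(x,y):|t|<\Omega_n\}\]
has rank $\Omega_n$ and parameters $k(B)\cup\{|s|\}$.
\end{enumerate}
\end{definition}

A collection split says that either some $r$ has no witness below $\Omega_n$,
or some $t$ bounds witnesses for all $r$. Every case of a split $S$ has rank at
most $\rk(S)$.

From now on, $\Gamma$ and $\Delta$ are finite sets of sentences, read as
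\emph{assumptions}. We call $\Gamma$ \emph{closed} if it contains a sentence
together with an objection to it. Let $\Hull_\gamma(\Gamma)$ be the closure of
$k(\Gamma)\cup\{0,\theta\}\cup\{\Omega_m:m\le\omega\}$ under $+$, $\phi$ and all
$\psi_m{\restriction}\gamma$. If $k(S)\subseteq\Hull_\gamma(\Gamma)$, then
$\rk(S)\in\Hull_\gamma(\Gamma)$. If $k(\Gamma)\subseteq B_n(\gamma)$, then
$\Hull_\gamma(\Gamma)\subseteq B_n(\gamma)$.

\begin{definition}[Refutations]
By recursion on $\alpha$, we let $\gamma\vdash^\alpha_\rho\Gamma$ hold if
$\Gamma$ is closed, or if there are a split $S$ of rank below $\rho$ and an
ordinal $\alpha_0<\alpha$ such that
\[k(S)\cup\{\alpha_0\}\subseteq\Hull_\gamma(\Gamma)
\qquad\text{and}\qquad
\gamma\vdash^{\alpha_0}_\rho\Gamma,B\ \text{ for every }B\in S.\]
\end{definition}

This relation is preserved when $\gamma$, $\alpha$, $\rho$ or $\Gamma$ is
enlarged, which we use without mention. We write $\rk(\Gamma)\le\rho$ if all
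members of $\Gamma$ have rank at most $\rho$.

\begin{Lemma}[Soundness]\label{sound}
If $\gamma\vdash^\alpha_\rho\Gamma$ and $\rho\le\Omega_0$, then some member of
$\Gamma$ is false.
\end{Lemma}
\begin{proof}
By induction on $\alpha$. A closed set has a false member, every split $S(A)$
has a true case, and no collection split has rank below $\Omega_0$.
\end{proof}

\section{Cut-elimination}\label{SectCut}

Splits play the role of cuts, and our aim is to bring their ranks below
$\Omega_0$.

\subsection{Predicative results}

In this subsection $\gamma$ is fixed and omitted from the notation.

\begin{Lemma}[Reduction]\label{reduction}
Let $\rk(\Gamma)\le\rho=\rk(A)$ and $k(A)\cup\{\beta\}\subseteq\Hull(\Gamma)$.
If $\vdash^\alpha_\rho\Gamma,A$, and $\vdash^\beta_\rho\Gamma,B$ for all
$B\in\C(A)$, then $\vdash^{\beta+\alpha}_\rho\Gamma$.
\end{Lemma}
\begin{proof}
By induction on $\alpha$. Suppose that $\Gamma,A$ is closed. By Lemma
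\ref{rank}, $A$ is not an objection to a member of $\Gamma$. So either $\Gamma$
is closed, or it contains some $B\in\C(A)$ and then
$\vdash^\beta_\rho\Gamma$.

Otherwise, the refutation of $\Gamma,A$ begins with some $S$ and
$\alpha_0<\alpha$. The induction hypothesis gives
$\vdash^{\beta+\alpha_0}_\rho\Gamma,C$ for all $C\in S$. As
$\Hull(\Gamma,A)=\Hull(\Gamma)$, we can apply $S$ to $\Gamma$.
\end{proof}

\begin{Theorem}[Predicative Cut Elimination]\label{predicative}
Let $\rk(\Gamma)\le\rho\le\sigma$, where no $\Omega_n$ with $n<\omega$ lies in
$[\rho,\sigma)$. Suppose that $\vdash^\alpha_\sigma\Gamma$.
\begin{enumerate}
\item If $\sigma=\rho+1$, then $\vdash^{\omega^\alpha}_\rho\Gamma$.
\item If $\sigma\in\Hull(\Gamma)$, then $\vdash^{\phi\sigma\alpha}_\rho\Gamma$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume that the refutation begins with a split $S$ of rank $\tau<\sigma$
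and an ordinal $\alpha_0<\alpha$. If $\tau\ge\rho$, then $S$ is not a
collection split, so it has the form $S(A)$.

1. We use induction on $\alpha$. With $\delta=\omega^{\alpha_0}$, we have
$\vdash^\delta_\rho\Gamma,B$ for all $B\in S$. If $\tau<\rho$, we apply $S$
again. If $\tau=\rho$, Lemma \ref{reduction} gives
$\vdash^{\delta+\delta}_\rho\Gamma$, and $\delta+\delta<\omega^\alpha$.

2. We use induction on $\sigma$ with a side induction on $\alpha$, for all
$\rho$ and $\Gamma$. With $\delta=\phi\sigma\alpha_0\in\Hull(\Gamma)$, the side
hypothesis gives $\vdash^\delta_{\max(\rho,\tau)}\Gamma,B$ for all $B\in S$. If
$\tau<\rho$, we apply $S$ again. Otherwise, Lemma \ref{reduction} gives
$\vdash^{\delta+\delta}_\tau\Gamma$. Since $\tau\in\Hull(\Gamma)$, the main
hypothesis yields $\vdash^{\phi\tau(\delta+\delta)}_\rho\Gamma$, and
$\phi\tau(\delta+\delta)<\phi\sigma\alpha$.
\end{proof}

\subsection{The Collapsing Theorem}

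To get past rank $\Omega_m$, we replace critical assumptions by truncations.
Let $\rk(\Gamma)\le\Omega_m$. We call $\Delta$ an \emph{$(m,\eta)$-cover} of
$\Gamma$ if it contains every member of $\Gamma$ of rank below $\Omega_m$ and,
for every $m$-critical $A\in\Gamma$, some $A^{(\xi)}$ with
$\eta\le\xi<\Omega_m$. In this situation
$\Hull_\gamma(\Gamma)\subseteq\Hull_\gamma(\Delta)$ for all $\gamma$.

\begin{Theorem}[Collapsing]\label{collapsing}
Let $m<\omega$ and $\rho\in\{\Omega_n+1:n<\omega\}\cup\{\Omega_\omega\}$.
Suppose that
\[\rk(\Gamma)\le\Omega_m,\qquad k(\Gamma)\subseteq B_m(\gamma),\qquad
\gamma\in\Hull_\gamma(\Gamma),\qquad\gamma\vdash^\alpha_\rho\Gamma.\]
Put $\hat\gamma=\gamma+\omega^{\rho+\alpha}$ and $\eta=\psi_m(\hat\gamma)$.
Then $\hat\gamma\vdash^\eta_\eta\Delta$ for every $(m,\eta)$-cover $\Delta$ of
$\Gamma$.
\end{Theorem}
\begin{proof}
We use induction on $\rho+\alpha$, for all choices of the other data.

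Suppose that $\Gamma$ contains $A$ and $B\in\C(A)$. Then $\rk(B)<\Omega_m$, so
$B\in\Delta$ and $k(B)\subseteq B_m(\gamma)\cap\Omega_m\subseteq\eta$. Hence,
if $A$ is $m$-critical, $B$ is also an objection to each $A^{(\xi)}$ with
$\xi\ge\eta$. If $A$ is not $m$-critical, then $A\in\Delta$. Either way,
$\Delta$ is closed.

Now let the refutation begin with $S$ and $\alpha_0<\alpha$. Let $l\ge m$ be
least with $\rk(S)\le\Omega_l$; it is finite because $\rk(S)<\Omega_\omega$.
For $i<\omega$, put
\[\gamma_i=\gamma+\omega^{\rho+\alpha_0}\cdot i<\hat\gamma,\qquad
\eta_i=\psi_l(\gamma_i).\]
We have $\gamma_i\in\Hull_\gamma(\Gamma)\subseteq B_l(\gamma)$. Thus
$\eta_i\in\Hull_{\gamma_{i+1}}(\Gamma)$, and $\eta_i<\eta_{i+1}<\Omega_l$ by
Lemmas \ref{psi} and \ref{below}. Likewise, every member of
$k(S)\cup\{\rk(S)\}$ that is below $\Omega_l$ is below $\eta_0$.

\medskip\noindent
\emph{Step 1: truncating the split.} We define
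\[S'=\begin{cases}
S&\text{if }\rk(S)<\Omega_l,\\
S(A^{(\eta_1)})&\text{if $S=S(A)$ and $A$ is $l$-critical},\\
S\big(\nexists x{\prec}s\,\nexists y{\prec}\ell_{\eta_1}C(x,y)\big)
 &\text{if $S$ is the collection split for $l$, $s$ and $C$.}
\end{cases}\]
Then $\rk(S')<\eta_2$ and $k(S')\subseteq k(S)\cup\{\eta_1\}$. By inspection,
each case $B'$ of $S'$ is either
\begin{enumerate}
\item[(i)] $B^{(\eta_1)}$, for an $l$-critical $B\in S$ with
$k(B)\subseteq\eta_0\cup\{\Omega_l\}\subseteq B_l(\gamma)$; or
\item[(ii)] a case $B\in S$ of rank below $\eta_2$, so that
$k(B)\subseteq\eta_2\subseteq B_l(\gamma_2)$.
\end{enumerate}
Indeed, in the first line of the definition all cases have type (ii). In the
second, the displayed sentence has type (i) and its objections have type (ii).
In the third it is the other way round.

Let $\Delta'=\Delta$ if $l=m$, and $\Delta'=\Gamma$ if $l>m$. In both cases
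$\Delta'$ is an $(l,\eta_3)$-cover of $\Gamma$. We apply the induction
hypothesis, with $l$ in place of $m$, to
$\gamma\vdash^{\alpha_0}_\rho\Gamma,B$ for type (i) and to
$\gamma_2\vdash^{\alpha_0}_\rho\Gamma,B$ for type (ii). The respective results
are
\[\gamma_1\vdash^{\eta_1}_{\eta_1}\Delta',B'\qquad\text{and}\qquad
\gamma_3\vdash^{\eta_3}_{\eta_3}\Delta',B'.\]
Since $k(S')\cup\{\eta_3\}\subseteq\Hull_{\gamma_4}(\Delta')$, the split $S'$
gives $\gamma_4\vdash^{\eta_4}_{\eta_4}\Delta'$. If $l=m$, we are done.

\medskip\noindent
\emph{Step 2: returning to $m$.} Let $l>m$. Then $\Omega_{l-1}<\rk(S)<\rho$, so
$\Omega_l\le\rho$. Put $\rho'=\Omega_{l-1}+1$ and $\alpha'=\phi\eta_4\eta_4$.
As $\eta_4\in\Hull_{\gamma_5}(\Gamma)$, Step 1 and Theorem \ref{predicative}.2
give $\gamma_5\vdash^{\alpha'}_{\rho'}\Gamma$. We have
$\rho'+\alpha'<\Omega_l\le\rho$, so the induction hypothesis applies to this
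refutation. It gives the desired conclusion, because
$\gamma_5+\omega^{\rho'+\alpha'}\le\gamma_6<\hat\gamma$.
\end{proof}

\section{Embedding \texorpdfstring{$\KPl$}{KPl}}\label{SectEmbedding}

\subsection{A theory of terms}

\begin{definition}
The theory $\T$ has the language $\K$ with three constants $\bc,\bi,\bo$. Its
axioms are the universal closures of the following formulas.
\begin{enumerate}
\item[(T1)] $\neg\,x\prec x$;\quad $x\prec y\prec z\to x\prec z$;\quad
$x\prec z\to x\prec y\vee y\prec z$.
\item[(T2)] $\bc\prec\bi$;\quad $O(\bo)$;\quad $O(w)\to\bi\prec w$;\quad
$O(w)\wedge x\prec w\to x\din w$;\quad $\exists w\,(O(w)\wedge x\prec w)$.
\item[(T3)] $x\prec\bi\to\exists y\,(x\prec y\prec\bi)$;\quad
$O(w)\wedge x\prec w\to\exists y\,(x\prec y\prec w)$.
\item[(T4)] $x\approx y\leftrightarrow E(x,y)$.
\item[(T5)] $\bc,\vec p\prec u\to\exists t\,\big(\neg\,t\prec u\wedge
\neg\,u\prec t\wedge\forall x{\prec}u\,(x\din t\leftrightarrow
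F^{\prec u}(x,\vec p))\big)$.
\item[(T6)] $\exists x\,A(x)\to
\exists x\,\big(A(x)\wedge\nexists y{\prec}x\,A(y)\big)$.
\item[(T7)] $O(w)\wedge s,\vec p\prec w\wedge
\forall x{\prec}s\,\exists y{\prec}w\,B(x,y,\vec p)\to
\exists t{\prec}w\,\forall x{\prec}s\,\exists y{\prec}t\,B(x,y,\vec p)$.
\end{enumerate}
Here $F$ is an $\mathcal L'$-formula and $B$ is a bounded $\K$-formula, both
with all free variables shown, while $A$ is any $\K$-formula, possibly with
parameters. We require that $x$ actually occur in $A$ and $B$, which is no
restriction up to logical equivalence.
\end{definition}

The theory $\T$ does not depend on $X$. Axiom (T1) says that $\prec$ compares
levels in a linear order. The next two lemmas concern arbitrary, possibly
ill-founded, models. We identify an element of an extensional structure with
the set of its members.

\begin{Lemma}\label{quotient}
Let $\mathcal N$ satisfy {\rm(T1)--(T6)}. Then $\approx$ is an equivalence
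relation compatible with $\in$. Let $M$ be the quotient, with $Ad$ holding of
the classes $[w]$ such that $O(w)$, and put $M_u=\{[x]:x\prec u\}$.
\begin{enumerate}
\item $M$ is extensional and satisfies Class Induction. Each $M_u$ is
transitive, and $[w]=M_w$ whenever $O(w)$.
\item If $\bc,\vec p\prec u$, then $\mathcal N\vDash F^{\prec u}(\vec p)$ if
and only if $M_u\vDash F([\vec p])$.
\item If $\bc\prec u\prec v$, then every subset of $M_u$ that is definable over
$M_u$ with parameters, in particular $M_u$ itself, is an element of $M_v$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Call $z$ an \emph{entry} of $x$ if $z\prec x$ and $z\din x$. By (T4),
$x\approx y$ says that each entry of either one is $\approx$-related to an entry
of the other. Symmetry is immediate from the form of $E$, and reflexivity
follows by induction (T6). We prove $x\approx y\approx z\to x\approx z$ by
induction on $y$. An entry $x'$ of $x$ gives entries $y'$ of $y$ and $z'$ of
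$z$ with $x'\approx y'\approx z'$, and $x'\approx z'$ since $y'\prec y$. The
other direction is symmetric.

Now $x\in y$ says that $x$ is equivalent to an entry of $y$. Hence $\in$
respects $\approx$ on the left, and $x\approx y$ holds exactly when $x$ and $y$
have the same $\in$-members. So $M$ is well defined and extensional.

1. Each member of $[x]$ has a representative $z\prec x$. This gives the
transitivity of $M_u$ and, with (T6), Class Induction. The last assertion
follows from (T2).

2. We use induction on $F$. Only $Ad$ needs an argument: if $x\prec u$, $O(z)$
and $z\approx x$, we must show $z\prec u$. Otherwise $x\prec z$ by (T1), so
$[z]=[x]\in[z]$, contrary to Class Induction.

3. This follows from (T5), (T1) and Item 2.
\end{proof}

\begin{Lemma}\label{model}
If $\mathcal N\vDash\T$, then $M\vDash\KPl$, and $M_w\vDash\KP$ whenever $O(w)$.
\end{Lemma}
\begin{proof}
Let $O(w)$. The Leibniz Principle and Class Induction hold in $M$ and in $M_w$
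by Lemma \ref{quotient}.1. By (T3), any finitely many elements of $M_w$ lie in
some $M_u$ with $\bc\prec u\prec w$. The transitive set $M_u$ witnesses Pair and
Union for them, and its definable subsets witness $\Delta_0$-Separation. These
witnesses lie in $M_w$ by Lemma \ref{quotient}.3. In the same way, each element
of $M_\bi$ lies in some $M_u\in M_\bi$, so $M_\bi\in M_w$ witnesses Infinity.
By (T2), any finitely many elements of $M$ lie in some such $M_w$. Thus $M$
satisfies these four axioms too, as well as Lim.

For Collection, let $a,\vec p\prec w$ and
$M_w\vDash\forall x\in[a]\,\exists y\,F(x,y,[\vec p])$, where $F$ is $\Delta_0$.
By Lemma \ref{quotient}.2, for each $x\prec a$ there is $u\prec w$ with
\[\bc,a,\vec p\prec u\ \wedge\
\big(x\in a\to\exists y\,F(x,y,\vec p)\big)^{\prec u}.\]
By (T7), such $u$ can always be found below a single $t\prec w$, and we may
assume $\bc\prec t$. Then $M_t\in M_w$ contains the required witnesses.

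Hence $M_w\vDash\KP$. This gives Ad3, and also Ad1, since $\KP$ proves that
$\omega$ exists. For Ad2, let $O(v)$ and $O(w)$. If $v\prec w$, then
$[v]\in[w]$, and symmetrically. If neither precedes the other, then $M_v=M_w$
by (T1).
\end{proof}

\subsection{The Embedding Theorem}

\begin{Lemma}[Logic]\label{logic}
For every unsatisfiable finite set $\Gamma(\vec x)$ of $\K$-formulas there is
$d<\omega$ such that $0\vdash^d_{\Omega_\omega+d}\Gamma(\vec s)$ for all $X$
and all terms $\vec s$.
\end{Lemma}
\begin{proof}
We keep free and bound variables apart, enumerate the non-atomic formulas, and
build a tree of finite sets with root $\Gamma(\vec x)$. A \emph{counterexample}
to $\N(A_1,\dots,A_j)$, to $\nexists x\,A(x)$, or to
$\nexists x{\prec}y\,A(x)$ is, respectively, a set
\[\{A_i\},\qquad\{A(v)\},\qquad\text{or}\qquad\{v\prec y,\ A(v)\},\]
where $v$ is a free variable. A node $\Theta$ is a leaf if it includes a
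counterexample to one of its members. Otherwise, let $C$ be the formula whose
index is the depth of $\Theta$. The successors of $\Theta$ are obtained by
adding either $C$ or a counterexample to $C$, using one fixed fresh variable
$v$ in the quantifier cases.

Suppose there is an infinite branch. A non-atomic formula lies in its union
exactly when no counterexample to it is included in the union. Consider the
structure on the free variables whose true atoms are those in the union. By
induction on length, a formula holds there if and only if it lies in the union.
Thus $\Gamma(\vec x)$ is satisfiable, a contradiction. By K\"onig's Lemma, the
tree is finite.

We prove the assertion for each node $\Theta$, starting from the leaves. An
instance of a leaf is closed or contains a false atom $s\prec t$; in the latter
case, splitting on $\top$ closes it. Given an instance of an inner node, assign
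$\overline\emptyset$ to the variables of $C$ that do not occur in $\Theta$, and
split on the resulting instance of $C$. Each case yields an instance of a
successor, except that a true atom $s\prec t$ may be missing. We add this atom
by splitting on it. (The term $s$ occurs in $A(s)$ unless the quantifier is
vacuous, and then we take $s=\overline\emptyset$.) All parameters used are $0$
or levels of terms already present. The heights, and the lengths of the
sentences used, are bounded in terms of the finite tree alone.
\end{proof}

\begin{readingconvention}
We interpret $\bc,\bi,\bo$ by the terms $\overline X$, $\ell_{\theta+\omega}$,
$\ell_{\Omega_0}$, whose levels lie in $\Hull_0(\emptyset)$. In the rest of this
section, sentences come in families: they are instances of finitely many fixed
formulas, with $X$ and the terms varying. We call $\Gamma$ \emph{refutable} if
$0\vdash^{\Omega_\omega+d}_{\Omega_\omega+d}\Gamma$ holds for a single
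$d<\omega$ throughout the family. We call $A$ \emph{provable} if $\{\neg A\}$
is refutable.
\end{readingconvention}

\begin{Lemma}\label{rules}\leavevmode
\begin{enumerate}
\item Let $A_1,\dots,A_j$ be provable, with $k(A_i)\subseteq\Hull_0(\Gamma)$.
If $\Gamma,A_1,\dots,A_j$ is an instance of a fixed unsatisfiable set, then
$\Gamma$ is refutable.
\item If $A(s)$ is provable for all $s$, then so is $\forall x\,A(x)$. If
$A(s)$ is provable for all $s$ with $|s|<|t|$, then so is
$\forall x{\prec}t\,A(x)$.
\item True basic atoms and negations of false basic atoms are provable. So is
$P\leftrightarrow D$, for an atom $P$ with definition $D$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Split on $\neg A_1,\dots,\neg A_j$ in turn. Each case $\neg A_i$ is refutable
by hypothesis, and Lemma \ref{logic} applies to the remaining set
$\Gamma,A_1,\dots,A_j$.

2. Assume the negation of the universal sentence and split on the universal
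sentence. One case is closed, and the others are the sentences $\neg A(s)$.

3. For true basic $P$, splitting on $P$ closes $\{\neg P\}$. For false basic
$P$, splitting on $\neg P$ and then on $\top$ closes $\{\neg\neg P\}$. Given
$\neg(P\leftrightarrow D)$, split on $P$, $\neg P$ and $\neg D$. Each resulting
set is closed, or contains $P$ and $D$, or contains $\neg P$ and $\neg D$. In
the last two cases Lemma \ref{logic} applies.
\end{proof}

\begin{Theorem}[Embedding]\label{embedding}
Every axiom of $\T$ is provable. Consequently, if $G$ is a sentence in the
language of $\T$ and $\T+G$ has no model, then $\{G\}$ is refutable.
\end{Theorem}
\begin{proof}
The second assertion follows from the first by compactness and Lemma
\ref{rules}.1. For the first, by Lemma \ref{rules}.2 it suffices to consider
instances of the displayed formulas.

\medskip\noindent
Case 1: (T1)--(T5). Each instance of (T1)--(T3) follows logically from true
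basic literals about its own terms and at most one witness. The witness is a
suitable $\ell_{\Omega_n}$ in (T2), and $\ell_{\max(|x|,\theta)+1}$ in (T3). Its
level lies in the required set $\Hull_0$, so Items 1 and 3 of Lemma \ref{rules}
apply. Axiom (T4) is covered by Item 3, and an instance of (T5) with a false
hypothesis again by Items 1 and 3. For the other instances of (T5), take
$t=[u,F,\vec p]$, which has level $|u|$. The three conjuncts are provable by
Items 2 and 3, and we conclude by Item 1.

\medskip\noindent
Case 2: (T6). Let $P$ be
$\nexists x\,(A(x)\wedge\nexists y{\prec}x\,A(y))$. Lemma \ref{logic} gives $d$
such that
\[0\vdash^d_{\Omega_\omega+d}P,\ A(s),\ \nexists y{\prec}s\,A(y)\]
for all $s$, and we may take $d$ greater than the length of $P$. We show
$0\vdash^{\omega^{|s|+1}}_{\Omega_\omega+d}P,A(s)$ by induction on $|s|$. Split
on $\nexists y{\prec}s\,A(y)$, with $\alpha_0=\omega^{|s|}+d$. One case was just
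displayed. The others are the $A(r)$ with $|r|<|s|$, to which the induction
hypothesis applies.

Now assume the negation of the instance, and split on $P$ and on
$\nexists x\,A(x)$. Lemma \ref{logic} refutes each resulting set that contains
$\nexists x\,A(x)$ or an objection to $P$. The others contain $P$ and some
$A(s)$, and have been refuted with height below $\Omega_\omega$.

\medskip\noindent
Case 3: (T7). If one of the atomic hypotheses is false, we argue as in Case 1.
Otherwise $w=\ell_{\Omega_n}$ for some $n$, and $s,\vec p$ have levels below
$\Omega_n$. Assume the negation of the instance and apply the collection split
for $n$, $s$ and $B$. To the case indexed by $r$ we add the true atom
$r\prec s$, and to the case indexed by $t$ we add the true atom $t\prec w$, by
splitting on them. Lemma \ref{logic} refutes all the resulting sets.
\end{proof}

\section{The total set-recursive-from-\texorpdfstring{$\omega$}{omega}
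functions of \texorpdfstring{$\KPl$}{KPl}}\label{SectMain}

It remains to say what the terms denote.

\begin{Lemma}\label{standard}
Let $u$ be a term of level $\theta+1+\beta$, and let $F(x)$ be a formula of the
language $\{\in\}$. Then $F^{\prec u}(\overline X)$ is true if and only if
$L_\beta(X)\vDash F(X)$.
\end{Lemma}
\begin{proof}
The structure $\mathcal N_X$ satisfies (T1)--(T5), with the witnesses named in
Case 1 above, and it satisfies (T6) because levels are ordinals. Its quotient
$M$ is extensional and well-founded, so we identify it with its transitive
collapse. By $\in$-induction, $[\overline a]=a$.

By Lemma \ref{quotient}.2, it suffices to show $M_u=L_\beta(X)$, which we do by
induction on $\beta$. For $\beta=0$, the terms of level at most $\theta$ are the
$\overline a$. At limits, both sides are unions. For the successor step, Lemma
\ref{quotient}.2 shows that the terms of level $|u|$ denote exactly the subsets
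of $M_u$ that are $\mathcal L'$-definable over $M_u$ with parameters. Since $Ad$
holds of only finitely many elements of $M_u$, these are the elements of
$L_{\beta+1}(X)$, a set which includes $L_\beta(X)$.
\end{proof}

\begin{definition}
Let $e_0=\Omega_\omega+1$ and $e_{n+1}=\omega^{e_n}$, and put
$G_n(X)=L_{\psi_0(e_{n+3})}(X)$. All these ordinals are computed relative to
$X$.
\end{definition}

\begin{Theorem}[Main Theorem; {\cite[Theorem 7.4]{AFJ}}]\label{main}
For every provably total set-recursive-from-$\omega$ function $f$ of $\KPl$
there is $n<\omega$ such that $f(X)\in G_n(X)$ for all sets $X$.
\end{Theorem}
\begin{proof}
Let $F(x)$ be $\exists y\,A_f(x,y)$, with $A_f$ as in Definition \ref{total},
and let
\[G\ :\equiv\ \nexists u{\prec}\bo\,\big(\bc\prec u\wedge F^{\prec u}(\bc)\big).\]
In any model of $\T$ we have $M\vDash\KPl$ by Lemma \ref{model}, and therefore
$M_\bo\vDash F([\bc])$. By $\Sigma$-reflection and persistence in $M_\bo$, we
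get $M_u\vDash F([\bc])$ for some $u$ with $\bc\prec u\prec\bo$. So $\T+G$ has
no model, by Lemma \ref{quotient}.2. Theorem \ref{embedding} provides
$n<\omega$ such that, for every $X$,
\[0\vdash^{\Omega_\omega+n}_{\Omega_\omega+n}G.\]
Fix $X$. The sentence $G$ is $0$-critical, and
$k(G)=\{\theta,\Omega_0\}\subseteq B_0(0)$. Since $\Omega_\omega+n<e_1$,
applying Theorem \ref{predicative}.1 $n$ times gives
$0\vdash^{e_{n+1}}_{\Omega_\omega}G$. As
$\omega^{\Omega_\omega+e_{n+1}}=e_{n+2}$, Theorem \ref{collapsing} yields
\[e_{n+2}\vdash^\eta_\eta G^{(\eta)},\qquad
\text{where }\eta=\psi_0(e_{n+2})<\Omega_0.\]
By Lemma \ref{sound}, $G^{(\eta)}$ is false. Hence $F^{\prec u}(\overline X)$ is
true for some $u$ with $\theta<|u|<\eta$, and Lemma \ref{standard} gives
$\beta<\eta$ and $y\in L_\beta(X)$ with $L_\beta(X)\vDash A_f(X,y)$. By
persistence, $A_f(X,y)$ holds in the admissible set $L_{\Omega_0}(X)$. Thus
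$f(X)=y\in L_\eta(X)\subseteq G_n(X)$.
\end{proof}

\section{Collapsing below admissible ordinals}\label{SectAdmissible}

We prove Lemma \ref{below}, using nothing from
\S\S\ref{SectSystem}--\ref{SectMain}. The plan is the familiar one for replacing
cardinals by admissible ordinals (cf.\ \cite{rathjen}): the set $B_n(\gamma)$
has a system of notations inside $L_{\Omega_n}(X)$. Most of the argument checks
that normal forms suffice, a phenomenon known for the functions of
\cite{buchholz86}.

Suppose that $\gamma$ is least such that $\psi_n(\gamma)\ge\Omega_n$ for some
$n$. Then $\Omega_{k-1}<\psi_k(\delta)<\Omega_k$ for all $k<\omega$ and
$\delta<\gamma$. We consider three kinds of \emph{normal forms}, whose arguments
we call \emph{components}:
\begin{itemize}
\item $\xi\NF\xi_1+\xi_2$, if $\xi_1$ is the largest principal ordinal $\le\xi$
and $\xi_2>0$;
\item $\xi\NF\phi\xi_1\xi_2$, if $\xi_1,\xi_2<\xi$;
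\item $\xi\NF\psi_k(\xi_1)$, if $\xi_1<\gamma$ and $\xi_1\in B_k(\xi_1)$.
\end{itemize}
By Lemma \ref{psi}, $\psi_k$ is strictly increasing on arguments of the last
kind. So an ordinal has at most one normal form. Call the first two kinds
\emph{predicative}; their components are smaller than $\xi$.

For $\alpha\le\gamma$, let $C_n(\alpha)\subseteq B_n(\alpha)$ be generated from
$I_n$ by normal forms, with $\psi$-arguments below $\alpha$. This set contains
the predicative components of its members. It is therefore closed under $+$,
since the Cantor summands of a sum are among those of its arguments. It is also
closed under $\phi$, since $\phi\xi_1\xi_2$ is a normal form or equals $\xi_1$
or $\xi_2$.

\begin{claim}\label{normal}
If $\delta<\alpha\le\gamma$ and $\delta\in C_n(\alpha)$, then
$\psi_m(\delta)\in C_n(\alpha)$ for all $m<\omega$. Hence
$C_n(\alpha)=B_n(\alpha)$.
\end{claim}
\begin{proof}
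We use induction on $\delta$, for all $\alpha,m,n$. If $m<n$, then
$\psi_m(\delta)\in I_n$. So let $m\ge n$, and put $C=C_n(\alpha)$ and
$D=C_m(\delta)$. By the induction hypothesis, $D=B_m(\delta)$. Both $C$ and $D$
are cofinal subsets of the first strongly critical ordinal above
$\Omega_\omega$. For $\xi\in C$, let $\xi^*$ be the least element of $D$ that is
$\ge\xi$. We shall show that
\begin{equation}\label{round}
\xi^*\in C\quad\text{for all }\xi\in C.
\end{equation}
This suffices. Indeed, $D$ has no element in $[\delta,\delta^*)$, so
$B_m(\delta^*)=D$. Moreover $\delta^*<\alpha$, since otherwise
$\delta\in C\subseteq B_m(\delta^*)=D$ and $\delta^*=\delta<\alpha$. Thus
$\psi_m(\delta)\NF\psi_m(\delta^*)$, and this ordinal lies in $C$.

We prove \eqref{round} by a side induction on the generation of $\xi$. Put
$\eta=\xi^*$. We may assume $\xi\notin D$; in particular $\xi\notin I_m$ and
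$\xi<\eta$. Any predicative components of $\eta$ lie in $D\cap\eta$, hence below
$\xi$. So if $\xi$ is principal or strongly critical, then so is $\eta$. It is
enough to find an element of $C\cap D$ in $[\xi,\eta]$, as it must equal $\eta$.

\medskip\noindent
Case 1: $\xi\NF\psi_k(\xi_1)$. Then $k\ge m$ and $\eta\le\Omega_k$. If
$\eta=\Omega_k$, we are done. Otherwise $\eta\NF\psi_k(\eta_1)$ with
$\eta_1\in D\cap\delta$, and $\xi_1\le\xi_1^*\le\eta_1$. The side hypothesis
gives $\xi_1^*\in C$, and the main hypothesis gives
$\psi_k(\xi_1^*)\in C\cap D$. This ordinal lies in $[\xi,\eta]$.

\medskip
In the remaining cases, $\xi$ has predicative components $\xi_1,\xi_2$. By the
side hypothesis, $\xi_1^*,\xi_2^*\in C\cap D$. Their maximum $\mu$ is at most
$\eta$, so we may assume $\mu<\eta$.

\medskip\noindent
Case 2: $\xi\NF\xi_1+\xi_2$. Then $\mu<\eta\le\mu+\mu$, so
$\eta\NF\eta_1+\eta_2$. From $\eta_1<\xi<\eta$ we get $\eta_1=\xi_1$ and
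$\xi_2<\eta_2$. Hence $\xi_1+\xi_2^*$ is as required.

\medskip\noindent
Case 3: $\xi\NF\phi\xi_1\xi_2$. Then $\eta$ is principal and
$\mu<\eta\le\phi\mu\mu$, so $\eta\NF\phi\eta_1\eta_2$. From $\eta_2<\xi<\eta$ we
get $\xi_1\le\eta_1$. Put $\zeta=\xi_1^*\le\eta_1$. If $\zeta=\xi_1$, then
$\phi\xi_1\xi_2^*$ is as required: either $\eta_1=\xi_1$ and
$\xi_2^*\le\eta_2$, or $\eta$ is a fixed point of $\phi_{\xi_1}$ above
$\xi_2^*$.

If $\zeta>\xi_1$, let $\nu$ be the least value of $\phi_\zeta$ above $\mu$. Then
$\xi<\phi\xi_1\nu=\nu\le\eta$, and we check that $\nu\in C\cap D$. This is clear
if $\nu=\phi\zeta0$. Otherwise, by continuity, $\nu=\phi\zeta(\beta+1)$ with
$\phi\zeta\beta\le\mu$. Let $\mu'\le\mu$ be the least element of $C\cap D$ that
is $\ge\phi\zeta\beta$. If $\mu'>\phi\zeta\beta$, then $\mu'$ exceeds $\zeta$
and is not a value of $\phi_\zeta$. Its normal form is then a sum, or
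$\phi\mu_1\mu_2$ with $\mu_1<\zeta$. By minimality its components are below
$\phi\zeta\beta$, and hence so is $\mu'$, a contradiction. Thus
$\phi\zeta\beta=\mu'\in C\cap D$. Finally, $\beta$ is $0$, or $\mu'$, or a
predicative component of $\mu'$. So $\beta$, and with it $\nu$, lies in
$C\cap D$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{below}]
With $\gamma$ as above, fix $n$ such that $\Omega_n\subseteq B_n(\gamma)$. By
Claim \ref{normal}, each element of $B_n(\gamma)$ has a unique \emph{notation}:
the finite tree obtained by unfolding normal forms until $I_n$ is reached. Its
labels are ordinals $\le\Omega_{n-1}$ and symbols from a fixed countable list.
The finite trees with such labels form a set in $L_{\Omega_n}(X)$.

Notations can be compared by recursion on their sizes. Ordinals
$\le\Omega_{n-1}$ are compared directly and precede all other notations. For $+$
and $\phi$ we use the usual rules for Cantor and Veblen normal forms. For the
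rest, we use $\Omega_{k-1}<\psi_k(\delta)<\Omega_k$ and the strict monotonicity
of $\psi_k$ on normal arguments.

A second recursion decides whether a tree is a notation, given that its
immediate subtrees are. For $+$ and $\phi$, this is read off from the subtrees
and their comparisons. For $\psi_k(\delta)$, we need $k\ge n$, $\delta<\gamma$
and $\delta\in B_k(\delta)$. The second condition is tested against one fixed
notation, that of $\min(B_n(\gamma)\setminus\gamma)$, and holds automatically if
there is no such ordinal. By Claim \ref{normal}, the third condition says that,
on unfolding $\delta$ until $I_k$ is reached, one meets only $\psi$-arguments
below $\delta$.

By $\Sigma$-recursion, the set of notations and its well-ordering belong to
$L_{\Omega_n}(X)$. So $B_n(\gamma)$ has order type below $\Omega_n$, which
contradicts $\Omega_n\subseteq B_n(\gamma)$.
\end{proof}

\section{Conclusions}

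The bound of \cite{AFJ} for $\KPl$ follows from two operations on trees of case
distinctions: grafting (Lemma \ref{reduction}) and truncation (Theorem
\ref{collapsing}). The axioms of $\KPl$ enter only through Lemma \ref{model},
which mentions neither refutations nor their ordinal bounds. The further results
of \cite{AFJ}, on the optimality of the bound and on the theories with
restricted induction, are separate theorems and have not been treated here.

\end{document}
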